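\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pt}{[pt]}
\begin{document}
\title{Rational quotients of $3$-folds and symplectic birational geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The K\"ahler forms of a compact K\"ahler manifold $X$ all lie in one deformation class of symplectic forms. Two such manifolds are {\it symplectically equivalent} if some diffeomorphism identifies these classes.

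By \cite{campana}, \cite{kmm}, \cite{ghs}, there is an essentially unique meromorphic fibration $X\dashrightarrow R(X)$ with rationally connected general fibers and non-uniruled base. We call $R(X)$ the {\it rational quotient} of $X$. Thus $X$ is uniruled when $\dim R(X)<\dim X$, and rationally connected when $R(X)$ is a point.

Koll\'ar \cite{kollar} and Ruan \cite{ruan} proved that symplectic equivalence preserves uniruledness, and Koll\'ar conjectured that it preserves rational connectedness. Voisin \cite{voisin} proved the conjecture for Fano $3$-folds and for rationally connected $3$-folds with $b_2\leq2$. Tian proved it for all $3$-folds \cite{tian} and for some $4$-folds \cite{tian4}. Recently Wu \cite{wu} treated projective manifolds equivalent to a Fano manifold of any dimension, and Wu and Zhou \cite{wz} showed that every rationally connected $3$-fold has a nonzero Gromov-Witten invariant with two point insertions.

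The rational quotient is a birational invariant, so it is natural to study it under the following much coarser relation (cf.\ \cite{gs}, \cite{hlr}, \cite{cai}).

\begin{Defi} Two closed symplectic manifolds are symplectically birational if they are related by a finite sequence of symplectomorphisms, symplectic deformations, and blow-ups and blow-downs with symplectic submanifolds as centers.
\end{Defi}

Even when both ends are K\"ahler, the centers need not be holomorphic and the intermediate manifolds need not be K\"ahler. The results above therefore cannot be applied step by step. Our starting point is the theorem of Hu, Li and Ruan.

\begin{theo}\label{thhlr} {\rm \cite{hlr}} A compact K\"ahler manifold which is symplectically birational to a uniruled one is uniruled.
\end{theo}

The behaviour of rational connectedness under this relation is a problem raised in \cite{survey}. We settle it for K\"ahler $3$-folds, and we also recover the main numerical invariants of the rational quotient.

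\begin{theo}\label{thmain} Let $X$, $Y$ be symplectically birational compact K\"ahler $3$-folds.
\begin{enumerate}
\item\label{main1} One has $\dim R(X)=\dim R(Y)$. In particular, if $X$ is rationally connected, so is $Y$.
\item\label{main2} Assume that $X$, $Y$ are projective and that $R(X)$, $R(Y)$ are surfaces. Then the minimal models of these surfaces have the same Kodaira dimension, the same Hodge numbers and the same $K^2$. If they are of general type, all their plurigenera agree.
\end{enumerate}
\end{theo}

Part \ref{main1} contains the theorems of Voisin and Tian on $3$-folds. To our knowledge, part \ref{main2} is new even for symplectically equivalent $3$-folds. Part \ref{main1} will follow from a statement valid in every dimension, which is the next step after theorem \ref{thhlr}.

\begin{theo}\label{thall} Let $X$, $Y$ be symplectically birational compact K\"ahler manifolds of dimension $n\geq2$. If $\dim R(X)=n-1$, then $\dim R(Y)=n-1$. If $X$ is rationally connected, then either $Y$ is rationally connected or $2\leq\dim R(Y)\leq n-2$.
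\end{theo}

\begin{rema}{\rm Let $B$ be a Barlow or a Dolgachev surface. A conic bundle over $B$ is simply connected and has Todd genus $1$, so these elementary invariants do not distinguish it from a rationally connected $3$-fold. By theorem \ref{thmain}, conic bundles over Barlow surfaces, conic bundles over Dolgachev surfaces and rationally connected $3$-folds lie in three disjoint sets of symplectic birational classes.}
\end{rema}

\begin{rema}{\rm One would like to have part \ref{main1} of theorem \ref{thmain} in all dimensions. We do not prove this. For $n\geq4$, a center can have nonzero homological intersection with the general fiber of a fibration over a surface, and proposition \ref{propblow} below then does not apply.}
\end{rema}

Let us describe the proofs. For a closed connected symplectic manifold $M$, we write $H(M)$ for its even cohomology with complex coefficients. Curve classes are taken modulo torsion and identified with their Poincar\'e duals. All Gromov-Witten invariants have genus $0$ and even insertions, and $\tau_k\alpha$ is the $k$-th descendant of $\alpha$.

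\begin{Defi} A subspace $I\subset H(M)$ is stable if
$$\langle v,\tau_k\alpha,\tau_{k_1}\gamma_1,\ldots,\tau_{k_m}\gamma_m\rangle^M_\beta=0$$
for all $\beta\neq0$, $v\in I$, $\alpha\in I^\perp$, $\gamma_i\in H(M)$ and $k,k_i,m\geq0$, where $\perp$ refers to the Poincar\'e pairing. We say that $M$ is of conic type if there is a curve class $C$ such that $\langle\pt\rangle_C^M=1$ and $\CC\pt\oplus\CC C$ is stable.
\end{Defi}

We show that conic type is a symplectic birational property, and that for a K\"ahler manifold it means $\dim R(X)=n-1$. Stable subspaces are a variant of the ``constant ideals'' of Wu and Zhou. Using Iritani's theorem \cite{iritani}, they transported these ideals, and in particular $\CC\pt\oplus\CC C$, through holomorphic blow-ups of rationally connected $3$-folds \cite[5.1, 5.2]{wz}. We treat arbitrary symplectic centers in any dimension, by the degeneration method of \cite{hlr}. On the K\"ahler side, the idea of counting sections over curves in the base comes from \cite{voisin} and \cite{tian}.

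For part \ref{main2} of theorem \ref{thmain} we use the local factors of big quantum cohomology, following Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy}, and Cai's symplectic version \cite{cai} of Iritani's theorem. The key point is that the factors of a surface occur among those of any standard conic bundle over it. We prove this by passing to quadric bundles of large dimension.

\vspace{0.3cm}

Section \ref{sec1} deals with blow-ups, and section \ref{sec2} with K\"ahler manifolds of conic type. Section \ref{sec3} studies the quantum cohomology of conic bundles. The theorems are deduced in section \ref{sec4}.

\section{\label{sec1}Study of stable subspaces under a blow-up}

Let $i:Z\hookrightarrow(M,\omega)$ be a closed connected symplectic submanifold of real codimension $2r$, with $\dim_{\mathbb R}M=2n$. Let $p:\tM\rightarrow M$ be the blow-up and $j:E\hookrightarrow\tM$ the exceptional divisor. Our goal is the following.

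\begin{prop}\label{propblow} Assume $r\geq2$, and let $I\subset H(M)$ satisfy $i^*I=0$. Then $I$ is stable if and only if $p^*I$ is stable. In that case, for $v\in I$, $\tilde\beta\neq0$ and any list $\varpi$ of descendant insertions,
\begin{equation}\label{compare}
\langle p^*v,p^*\varpi\rangle^{\tM}_{\tilde\beta}=
\begin{cases}\langle v,\varpi\rangle^M_{p_*\tilde\beta}&\mbox{if }E\cdot\tilde\beta=0,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
\end{prop}

For the moment we also allow $r=1$, in which case $\tM=M$ and $E=Z$. Let $\rho:P=\PP(N_{Z/M}\oplus\CC)\rightarrow Z$ be the projective completion of the normal bundle. It contains $Z$ as zero section and $E$ at infinity. If the blow-up is small, a unitary connection on $N_{Z/M}$ provides tame almost complex structures for which $p$, $\rho$ and the inclusions of $Z$ and $E$ are holomorphic. We work with these structures, and use two known results.

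The first is the degeneration formula of \cite{lr}, \cite{ip} for $M\leadsto\tM\cup_EP$, in the form used in \cite{hlr}. It expresses an invariant of $M$ as a sum over bipartite trees, with the usual symmetry factors. Each vertex contributes a connected genus $0$ relative invariant of $(\tM,E)$ or of $(P,E)$. An edge with contact order $\mu$ contributes $\mu$ times the diagonal of $E$. The images in $M$ of the classes of the vertices add up to the given class. An insertion $\gamma$ may be placed as $p^*\gamma$ on $\tM$ and $\rho^*i^*\gamma$ on $P$. An insertion $i_*\theta$ may instead be placed as $0$ on $\tM$ and as the Gysin image of $\theta$ on $P$. Since the graphs are trees, odd classes of $E$ do not contribute, by parity.

The second is the following nonvanishing \cite[section 7]{hlr}. Here $h$ is the hyperplane class, and the curves have degree $\mu$ and a single contact point:
\begin{equation}\label{local}
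\langle\tau_{r\mu-1-s}\pt\mid h^s\rangle_\mu^{(\PP^r,\PP^{r-1})}\neq0,\qquad 0\leq s\leq r-1.
\end{equation}

The next lemma is a version of the correspondence of \cite{hlr} in which one insertion is kept fixed.

\begin{lemm}\label{lemrel} Let $r\geq1$, let $v\in H(M)$ satisfy $i^*v=0$, and let $G\subset H(M)$ be a subspace. Let $\varpi$ range over the lists of descendants of classes in $G$. The following are equivalent.

(a) All invariants $\langle v,\varpi,\tau_{k_1}i_*\theta_1,\ldots,\tau_{k_\ell}i_*\theta_\ell\rangle^M_\beta$ with $\beta\neq0$ and $\ell\geq1$ vanish.

(b) All relative invariants of $(\tM,E)$ with interior insertions $p^*v,p^*\varpi$ and at least one contact point vanish.
\end{lemm}

{\bf Proof.} Apply the degeneration formula to an invariant as in (a), placing the $i_*\theta_a$ on $P$. The vertex carrying $v$, which we call the root, lies on $\tM$ and has at least one edge. Thus (b) implies (a).

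Assume (a). Call {\it weight} of a vertex the $\omega$-area of the image of its class in $M$. By Gromov compactness the possible weights form a discrete subset of $[0,\infty)$, with finitely many below any bound. A vertex on $P$ has weight $0$ only if its class is a fiber class. A vertex on $\tM$ with an edge has positive weight, since curves contracted by $p$ do not meet $E$ positively.

A contact condition is an element of $\mathcal Y=\bigoplus_{\mu\geq1}H(E)$, where $\mu$ is the contact order. Fix $\beta\neq0$ and $\varpi$. The invariants in (b) whose class maps to $\beta$ define multilinear forms $F(y_1,\ldots,y_\ell)$ on $\mathcal Y$, for $\ell\geq1$. We prove that they vanish, by induction first on $\omega(\beta)$ and then on the length of $\varpi$.

By the induction hypothesis, a tree contributes to (a) only if its root has weight $\omega(\beta)$ and carries all of $\varpi$. The other vertices then have weight $0$, so they are leaves lying in fibers of $P$. Each leaf imposes on the root a contact condition, which we now compute.

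For a leaf of degree $\mu$ with no interior marked point, the virtual dimension is $n-2+r\mu$, while $\dim_\CC E=n-1$. Hence such leaves contribute $y_0=0$ if $r\geq2$. If $r=1$, they contribute the element $y_0$ given by the class $1$ with contact order $1$. Put
$$F'(y_1,\ldots,y_\ell)=\sum_{s\geq0}\frac1{s!}F(y_1,\ldots,y_\ell,\underbrace{y_0,\ldots,y_0}_{s}).$$
For $r=1$ the total contact order must be $Z\cdot\beta$. So at most one term of this sum is nonzero when each $y_a$ has a definite contact order. In all cases it suffices to prove that $F'=0$.

A leaf with the single insertion $\tau_ki_*\theta$ contributes an element $T(k,\theta)\in\mathcal Y$. Its component of order $\mu$ is $\mu\,\rho^*\theta\cdot\Theta_{k,\mu}$, where a dimension count gives
$$\Theta_{k,\mu}\in H^{2(k-r(\mu-1))}(E).$$
The $H(Z)$-module $\mathcal Y$ has the basis $(\mu,h^c)$, $0\leq c<r$, with $h$ the relative hyperplane class. We index this basis by the integers $r(\mu-1)+c\geq0$. If $k=r(\mu-1)+c$, then (\ref{local}) says that $\Theta_{k,\mu}$ restricts to a nonzero multiple of $h^c$ on a fiber of $E$. Hence $T(k,1)$ is a nonzero scalar multiple of the $k$-th basis element, plus a combination of the preceding ones. It follows that the $T(k,\theta)$ span $\mathcal Y$.

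The vanishing (a) now reads
$$0=F'(T(k_1,\theta_1),\ldots,T(k_\ell,\theta_\ell))+\cdots.$$
The dots come from trees in which some leaf carries several insertions. They are values of $F'$ on $\ell'$ arguments, with $1\leq\ell'<\ell$. Induction on $\ell$ gives $F'=0$.
\cqfd

{\bf Proof of proposition \ref{propblow}.} Let $v\in I$. We apply lemma \ref{lemrel} to $(M,Z,v)$ with $G=H(M)$, and to $(\tM,E,p^*v)$ with $G=p^*H(M)$. Condition (b) is the same in both cases. We have $i_*H(Z)\subset I^\perp$ and $j_*H(E)\subset(p^*I)^\perp$. So if either $I$ or $p^*I$ is stable, (b) holds for every $v\in I$.

Assume this. In the degeneration formula for either side of (\ref{compare}), only the tree reduced to its root survives. Its class has intersection $0$ with $E$, and it contributes the same relative invariant to both sides. This proves (\ref{compare}). Moreover, by (a) for $(\tM,E)$, the left hand side of (\ref{compare}) becomes $0$ if one adds any descendants of classes in $j_*H(E)$. Since
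$$H(\tM)=p^*H(M)+j_*H(E),\qquad(p^*I)^\perp=p^*(I^\perp)+j_*H(E),$$
the stability of $I$ is equivalent to that of $p^*I$.
\cqfd

\begin{coro}\label{corbir} A manifold which is symplectically birational to a manifold of conic type is of conic type.
\end{coro}

{\bf Proof.} Gromov-Witten invariants do not change under deformation, so we need only compare $M$ and $\tM$, with $r\geq2$. Classes of degree $\geq2n-2$ restrict to $0$ on $Z$. So if $M$ is of conic type with class $C$, proposition \ref{propblow} shows that $\tM$ is of conic type with class $p^*C$.

Conversely, let $\tM$ be of conic type with class $\widetilde C$, and put $\widetilde I=\CC\pt\oplus\CC\widetilde C$. As in \cite[5.2]{wz}, we use the class $L$ of a line in a fiber $\PP^{r-1}$ of $E$. Curves whose class is a multiple of $L$ are contracted by $p$, hence lie in $E$. As $\langle\pt\rangle_{\widetilde C}=1$, the class $\widetilde C$ is not proportional to $L$. The curves of class $L$ are the lines in the fibers. They are unobstructed, and their two-point evaluation map has degree $1$ onto $E\times_ZE$. Thus
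$$\langle\widetilde C,\alpha\rangle^{\tM}_L=(E\cdot\widetilde C)\int_{\PP^{r-1}}\alpha.$$
If $E\cdot\widetilde C\neq0$, stability gives $[\PP^{r-1}]\in\widetilde I$. Then $r=2$ and $L$ is proportional to $\widetilde C$, which we have excluded. So $E\cdot\widetilde C=0$, that is, $\widetilde C=p^*C$ with $C=p_*\widetilde C$. Proposition \ref{propblow} shows that $M$ is of conic type.
\cqfd

\section{\label{sec2}The case where $X$ is a K\"ahler manifold}

The main result of this section is the following.

\begin{theo}\label{thkahler} A compact K\"ahler manifold $X$ of dimension $n\geq2$ is of conic type if and only if $\dim R(X)=n-1$.
\end{theo}

We call {\it $\PP^1$-fibration} a surjective holomorphic map $f:X\rightarrow B$ of compact K\"ahler manifolds with general fiber $\PP^1$. We denote by $C$ the class of the fiber. Every curve of class $C$ is contracted by $f$, so $\langle\pt\rangle_C=1$.

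\begin{lemm}\label{lemeasy} If $B$ is not uniruled, then $I=\CC\pt\oplus\CC C$ is stable.
\end{lemm}

{\bf Proof.} No rational curve passes through a very general point $b\in B$. So a genus $0$ stable map meeting $f^{-1}(b)$ has its image in this fiber. The classes in $I$ are supported on $f^{-1}(b)$, and the classes in $I^\perp$ restrict to $0$ on it. Hence the invariants in the definition of stability vanish.
\cqfd

For the converse we need the construction of Koll\'ar and Ruan (\cite{kollar}, \cite{ruan}, see also the introduction of \cite{voisin}). Let $(B,\omega_B)$ be a uniruled compact K\"ahler manifold. All rational curves through a very general point $b$ are free. Let $\gamma$ be the class of one of least area, and let $d=c_1(B)\cdot\gamma-2$. By minimality, every $1$-pointed stable map of class $\gamma$ sending the marked point to $b$ has domain $\PP^1$ and is birational onto its image. These maps $g_t$ therefore form a compact complex manifold $T$ of dimension $d\geq0$.

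Let $U^d\rightarrow T$ be the $d$-fold fiber power of the universal curve. The fiber integral of $\omega_B^2$ is a semipositive $(1,1)$-form on $T$. It is positive at a general point, because the image of $g_t$ determines $t$ up to finitely many choices. Hence
\begin{equation}\label{kr}
\int\prod_{a=1}^d ev_a^*\omega_B^2>0\quad\mbox{on each component of }U^d.
\end{equation}
In particular $\langle\pt,\omega_B^2,\ldots,\omega_B^2\rangle^B_\gamma>0$, with $d$ copies of $\omega_B^2$.

\begin{prop}\label{proplift} Let $f:X\rightarrow B$ be a $\PP^1$-fibration with $B$ uniruled, and let $\omega_X$ be a K\"ahler form on $X$. There are $\beta\neq0$ and $N\geq1$ such that
$$\langle C,\underbrace{f^*\omega_B^2,\ldots,f^*\omega_B^2}_{d},\underbrace{\omega_X^2,\ldots,\omega_X^2}_{N}\rangle^X_\beta>0.$$
In particular $\CC\pt\oplus\CC C$ is not stable.
\end{prop}

{\bf Proof.} The evaluation map of the family of free curves in $B$ is a submersion, so the general free curve in each component is transverse to $f$. As $b$ is very general, we can choose a point $t_i$ in each component of $T$ such that $g_{t_i}$ is transverse to $f$. The corresponding fiber product $S_i=\PP^1\times_BX$ is a smooth rational surface, fibered over $\PP^1$ with general fiber $\PP^1$. The map $S_i\rightarrow X$ is finite, and we measure areas in $S_i$ with $\omega_X$. Let $\varphi$ be the area of a fiber.

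For $N\geq1$, let $a(N)$ be the least area of a section $\sigma$ of one of the $S_i\rightarrow\PP^1$ with $\sigma^2\geq N-1$. Sections of bounded area fall into finitely many classes. So $a(N)$ is well defined, nondecreasing and unbounded. The union of a fiber and a section with $\sigma^2\geq0$ deforms to a section, so
$$a(N+2)\leq a(N)+\varphi.$$
We can therefore fix $N$ such that $a(N)<N\varphi$ and $a(N)<a(N+1)$.

Choose $N$ very general points in each $S_i$. Let $D\subset S_i$ be an effective divisor through these points, of area $\leq a(N)$, consisting of a section $\sigma$ and of vertical curves. We claim that $D=\sigma$ and $\sigma^2=N-1$.

Indeed, suppose that exactly $m$ of the points lie outside $\sigma$. Then $D$ contains $m$ smooth fibers, so $m<N$. As $\sigma$ passes through $N-m$ very general points, $\sigma^2\geq N-m-1$. The area of $D$ is thus at least
$$a(N-m)+m\varphi\geq a(N+m).$$
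This forces $m=0$. Then $\sigma$ has area $a(N)$, so $D=\sigma$, and $\sigma^2=N-1$ because $a(N)<a(N+1)$. The claim is proved.

There are only finitely many such sections through the chosen points. By the definition of $a(N)$ there is at least one, for some $i$. Let $\beta$ be its class in $X$, so that $f_*\beta=\gamma$.

We now cut down the virtual class by the insertions. The insertion $C=f^*[b]$ restricts us to stable maps whose first marked point lies over $b$. Projecting these to $B$, and recording the next $d$ marked points, gives a map to $U^d$. The product of the insertions $f^*\omega_B^2$ is pulled back from $U^d$. By (\ref{kr}) it can be replaced by a positive combination of point classes, one in each component. We take for these points the $t_i$, each with $d$ general points of $\PP^1$. The stable maps over such a point lift to $S_i$. Since $\int_{S_i}\omega_X^2>0$, the last $N$ insertions can be replaced, up to a positive factor, by the chosen points of $S_i$.

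By the claim, the stable maps satisfying all these constraints form a nonempty finite set of embedded sections $\sigma$, with distinct marked points. Transversality gives an exact sequence
$$0\rightarrow T_{S_i}|_\sigma\rightarrow(T_{\PP^1}\oplus T_X)|_\sigma\rightarrow g_{t_i}^*T_B\rightarrow0.$$
Hence $H^1(\sigma,T_X|_\sigma)=0$ and $c_1(X)\cdot\beta=N+d+1$. Near these sections the space of stable maps is thus a complex manifold of the expected dimension $n-1+2d+2N$, which is the number of holomorphic conditions imposed. Each section therefore counts positively.

The last assertion follows, because $\omega_X^2$ is orthogonal to $\pt$ and to $C$.
\cqfd

{\bf Proof of theorem \ref{thkahler}.} A meromorphic image of a compact K\"ahler manifold has a smooth K\"ahler model \cite{varouchas}. A meromorphic map from $X$ becomes holomorphic after blow-ups with smooth centers, and by corollary \ref{corbir} these do not affect the property of being of conic type. So if $\dim R(X)=n-1$, we may assume that $X$ is a $\PP^1$-fibration over a non-uniruled base, and lemma \ref{lemeasy} applies.

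Conversely, let $X$ be of conic type with class $C$. Observe that $C$ is the only class $\gamma$ with $\langle\pt\rangle_\gamma\neq0$. Indeed, stability and the divisor axiom show that such a $\gamma$ is proportional to $C$, and both classes have Chern number $2$.

Apply (\ref{kr}) to the uniruled manifold $X$ itself. Stability forces $d=0$, and then $\gamma=C$. As $\langle\pt\rangle_C=1$, exactly one rational curve of class $C$ passes through a very general point of $X$. These curves are thus the general fibers of a meromorphic map. After blowing up, we may assume that it is a $\PP^1$-fibration $X\rightarrow B$. The new $X$ is still of conic type, and by the observation its class is that of the fiber. By proposition \ref{proplift}, $B$ is not uniruled, so it is the rational quotient.
\cqfd

\section{\label{sec3}The case where $X$ is a conic bundle over a surface}

Let $t=\sum t^a\phi_a$ be the general element of $H(M)$ in a homogeneous basis. The big quantum product $*$ is defined over a domain of formal series in the $t^a$ and the Novikov variables $Q^\beta$. Both the product and the ring depend only on the deformation class of $\omega$ (cf.\ \cite[3.1]{cai}). The Euler element is
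$$\cE=c_1(M)+\sum_a\left(1-\tfrac12\deg\phi_a\right)t^a\phi_a.$$
Over an algebraically closed field containing this domain, the quantum algebra is a product of local algebras, which we call the {\it factors} of $M$.

Consider a factor of dimension $m$, with maximal ideal $\mathfrak n$, and let $\nu$ be the nilpotent part of $\cE$ in it. Its {\it type} is the pair $(m,\kappa)$, where $\kappa=0$ if $\nu\,\mathfrak n=0$, $\kappa=2$ if $\nu^2\neq0$, and $\kappa=1$ otherwise. Let $\cA(M)$ be the formal sum of the types of the factors of $M$.

\begin{theo}\label{thdec} {\rm (\cite{iritani}, \cite{ik}, \cite{cai})} For the blow-up along a center $Z$ of complex codimension $r\geq2$, projective or symplectic, $\cA(\tM)=\cA(M)+(r-1)\cA(Z)$. For an algebraic vector bundle $V$ of rank $r$ on a projective manifold $S$, $\cA(\PP(V))=r\cA(S)$.
\end{theo}

More precisely, these papers construct isomorphisms of quantum algebras which match the Euler elements, after an extension of scalars and an invertible change of the variables $t$. The formulas above record these isomorphisms at the generic point, as in \cite{kkpy}. In real dimension $6$ a center has $\dim H(Z)\leq2$. So {\it the types of the factors of dimension $\geq3$ are symplectic birational invariants of $6$-manifolds.}

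Let $B$ be a minimal non-uniruled projective surface. Since $K_B$ is nef, the virtual dimension $-K_B\cdot\beta-1$ is negative for every effective $\beta\neq0$. So $*$ is the cup product, and $B$ has a single factor, of type $(b_2(B)+2,\kappa(B))$.

\begin{theo}\label{thfactors} Let $X$ be a projective $3$-fold whose rational quotient is a surface with minimal model $B$. Then $X$ has a factor of type $(b_2(B)+2,\kappa(B))$. Every factor of $X$ of type $(m,\kappa)$ with $m\geq3$ satisfies $m\geq b_2(B)+2$ and $\kappa\geq\kappa(B)$.
\end{theo}

By weak factorization \cite{akmw} we may replace $X$ by any smooth projective model. By Sarkisov's theorem \cite{sarkisov} (see also \cite{prokhorov}), we may assume that $f:X\rightarrow S$ is a {\it standard conic bundle}. This means that $S$ is smooth, all fibers are plane conics, and the relative Picard number is $1$. Here $S$ is birational to $B$. Let $\Delta\subset S$ be the discriminant, a possibly empty nodal curve, and put
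$$D_+=K_S,\qquad D_-=K_S+\tfrac12\Delta.$$
We may also assume that $D_-$ is nef, by the minimal model program for standard conic bundles, or equivalently for terminal quaternion orders (\cite{ci}, \cite{prokhorov}). Indeed, as $S$ is not uniruled, a curve on which $D_-$ is negative is a $(-1)$-curve whose intersection number with $\Delta$ is at most $1$, and there is again a standard model over its contraction.

Put $A=H(S)$ and $a=\dim A=b_2(S)+2$. Let $h=-K_{X/S}$. Then $f_*h=2$, and the formula $f_*K_X^2=-4K_S-\Delta$ gives $f_*h^2=-\Delta$. Since $b_2(X)=b_2(S)+1$, the $A$-module $H(X)$ is free with basis $1,h$.

The following construction applies to any projective manifold $W$ with a map $f:W\rightarrow S$ and a relatively ample integral class $h$ whose powers $1,h,\ldots,h^N$ form an $A$-basis of $H(W)$. Let $\KK$ be an algebraic closure of the fraction field of $\CC((q))[[t]]$. Let $\Lambda$ be the domain of formal sums $\sum c_\gamma Q^\gamma$, where $c_\gamma\in\KK$ and $\gamma$ runs over the effective classes on $S$, including $0$. It is complete for the filtration by the degree of $\gamma$ with respect to an ample class. The substitution $Q^\beta\mapsto q^{h\cdot\beta}Q^{f_*\beta}$ is injective, and makes $H(W)\otimes\Lambda$ an algebra.

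The reduction of this algebra to $\KK$ counts only curves contracted by $f$. We call it the {\it vertical algebra}. The spaces of such curves map to $S$, so it is an $A\otimes\KK$-algebra. Its decomposition into local algebras lifts to $\Lambda$ by completeness. We call the resulting direct factors of $H(W)\otimes\Lambda$ the {\it blocks}. The factors of $W$ are obtained by decomposing the blocks over an algebraically closed field containing $\Lambda$.

\begin{lemm}\label{lemvert} The vertical algebra of $X$ is a product of two copies of $A\otimes\KK$, indexed by $\pm$. The components of $\cE$ are congruent to $u_\pm-D_\pm$ modulo $H^4(S)$, with $u_\pm\in\KK$.
\end{lemm}

{\bf Proof.} The space of unpointed vertical stable maps of $h$-degree $k$ has virtual dimension $k$. The image in $S$ of its virtual class is $0$ for $k\geq3$, and is $[S]$ for $k=2$. For $k=1$ it is $2\Delta$, because a general singular fiber consists of two lines with normal bundle $\cO\oplus\cO(-1)$.

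Write $t=t_0+t_1h$ with $t_0,t_1$ taking values in $A$, and put $x=qe^{t_1}$. By $A$-linearity and the divisor axiom,
$$f_*(h*h)=-\Delta,\qquad f_*\big((h*h)\cup h\big)=f_*h^3+2\Delta x+8x^2.$$
Modulo $H^4(S)$ this gives $h*h=-\frac12\Delta h+4x^2+\Delta x$, that is,
$$(h-2x)*(h+2x+\tfrac12\Delta)\equiv0.$$
The difference of the two roots is invertible. So the algebra splits as stated, and the components of $h$ are congruent to $2x$ and $-2x-\frac12\Delta$.

Let $t_{ik}$ be the component of $t_i$ in $H^{2k}(S)$. Modulo $H^4(S)$ we have $x\equiv qe^{t_{10}}(1+t_{11})$ and $\cE\equiv t_{00}-K_S+(1-t_{11})h$. The lemma follows, with $u_\pm=t_{00}\pm2qe^{t_{10}}$.
\cqfd

For rational $S$ with $D_-$ nef, a local factor of dimension $a$ was found by Cavenaghi, Katzarkov, Pomerleano and Zhang \cite[theorem 3.1]{ckpz}. We need the following analogue.

\begin{lemm}\label{lemblock} Let $D$ be $D_+$ or $D_-$, and assume that $D$ is nef. Then the corresponding block is a single factor. Its type is $(a,\kappa)$ with $\kappa\geq\kappa(B)$.
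\end{lemm}

{\bf Proof.} For a class $\xi=\sum\xi^b\phi_b$ with arbitrary coefficients, let $\partial_\xi=\sum\xi^b\partial/\partial t^b$. Let $\chi$ be the character of a factor, and let $u=\chi(\cE)$. Flatness of the quantum connection says that $\partial_\xi(\cE*)-\xi*$ is the commutator of $\xi*$ with the grading operator. Taking the trace on the factor, we get the standard identity
\begin{equation}\label{du}
\partial_\xi u=\chi(\xi).
\end{equation}
In particular, distinct factors have distinct eigenvalues $u$.

Let $\varepsilon$ be the unit of the block. Let $u_1,\ldots,u_a$ be the eigenvalues of $\cE$ on it, and $\bar u\in\Lambda$ their mean. We must show that $\delta_k=\sum_i(u_i-\bar u)^k\in\Lambda$ vanishes for every $k\geq1$. By lemma \ref{lemvert} there is $c\in\KK$ such that, for
$$\xi=\cE-\bar u+f^*D-c\,C,$$
the product $\varepsilon*\xi$ involves only monomials $Q^\gamma$ with $\gamma\neq0$. Lemma \ref{lemeasy} gives $C*C=0$, so every character kills $C$. By (\ref{du}),
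$$k\delta_k+\partial_{f^*D}\delta_k=\partial_\xi\delta_k=\partial_{\varepsilon*\xi}\delta_k.$$
By the divisor axiom, $\partial_{f^*D}$ agrees with the derivation $Q^\gamma\mapsto(D\cdot\gamma)Q^\gamma$ on the structure constants and on the coordinates of $\cE$. The two derivations thus agree on $\delta_k$, which is algebraic over these. Suppose that $c_\gamma Q^\gamma$ is a nonzero term of least degree in $\delta_k$. The right hand side above has only terms of higher degree, so $(k+D\cdot\gamma)c_\gamma=0$. This is impossible as $D$ is nef. Hence the block is a single factor.

The element $\nu=\varepsilon*(\cE-\bar u)$ is defined over $\Lambda$ and reduces to $-D$ modulo $H^4(S)$. The ideal $\mathfrak n$ is the kernel of the trace, so it is also defined over $\Lambda$, and it reduces to the maximal ideal of $A\otimes\KK$. If $\kappa(B)\geq1$, then $D$ is not numerically trivial, so $\nu\,\mathfrak n\neq0$. If $\kappa(B)=2$, then $D$ is nef and big, so $\nu^2\neq0$.
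\cqfd

In general $S$ is not minimal, and lemma \ref{lemblock} does not apply to $D_+$. The next lemma avoids any computation of invariants over the exceptional curves of $S$.

\begin{lemm}\label{lemquad} The coefficients of $\cA(X)-\cA(S)$ are nonnegative.
\end{lemm}

{\bf Proof.} The $3$-fold $W_1=X$ is defined in the bundle of lines $\PP(V_1)$, where $V_1$ has rank $3$, by a quadratic form $G_1$ with values in a line bundle $\mathcal L$. For odd $N$, define inductively
$$V_{N+2}=V_N\oplus\cO_S\oplus\mathcal L,\qquad G_{N+2}(v,y,z)=G_N(v)+yz.$$
Let $W_N\subset\PP(V_N)$ be the zero locus of $G_N$. It is a bundle of $N$-dimensional quadrics over $S$, and its total space is smooth by induction.

The section $\{v=y=0\}$ has codimension $N+2$ in $W_{N+2}$. Projection from this section identifies the blow-up of $W_{N+2}$ along it with the blow-up of $\PP(V_N\oplus\cO_S)$ along $W_N=\{y=G_N(v)=0\}$. By theorem \ref{thdec},
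$$\cA(W_{N+2})+(N+1)\cA(S)=(N+3)\cA(S)+\cA(W_N),$$
and therefore
\begin{equation}\label{count}
\cA(W_N)=\cA(X)+(N-1)\cA(S).
\end{equation}

Let $N\geq3$, and let $h$ now be the relative hyperplane class of $W_N$. The direct image of $h^k$ on $S$ is $0$ for $k<N$ and $2$ for $k=N$. So $1,h,\ldots,h^N$ are independent over $A$. They form a basis, since $\dim H(W_N)=(N+1)a$ by (\ref{count}).

The quotient of the vertical algebra of $W_N$ by the maximal ideal of $A$ is the quantum algebra of a smooth fiber. At $t=0$ this is the small quantum algebra of the quadric,
$$\CC((q))[h]/(h^{N+1}-4qh)\cong\CC((q))\times\CC((q^{1/N})).$$
It is \'etale, so the same decomposition holds after base change to $\CC((q))[[t]]$. Hence $W_N$ has $N+1$ blocks, each of rank $a$. The automorphisms of $\KK$ over $\CC((q))[[t]]$ permute $N$ of them transitively. These automorphisms act on $\Lambda$ coefficientwise, and preserve $*$ and $\cE$. So the $N$ conjugate blocks have factors of the same types, and
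$$\cA(W_N)=N\cA'+\cA'',$$
where $\cA'$ and $\cA''$ are sums of types of total dimension $a$. Comparing with (\ref{count}), we get
$$\cA(X)-\cA(S)-\cA''=N\big(\cA'-\cA(S)\big).$$
The coefficients on the left have absolute value at most $2a$. For $N>2a$ both sides must vanish, so $\cA(X)-\cA(S)=\cA''$.
\cqfd

{\bf Proof of theorem \ref{thfactors}.} By theorem \ref{thdec}, the factors of $S$ are one of type $(b_2(B)+2,\kappa(B))$, and others of dimension $1$. By lemma \ref{lemquad} all of them occur in $X$. This proves the first assertion.

If $S$ is minimal, both $D_+$ and $D_-$ are nef, and lemma \ref{lemblock} describes the two factors of $X$. If $S$ is not minimal, all its factors have dimension $<a$. The factor of dimension $a$ given by $D_-$ is then an additional one. As $\dim H(X)=2a$, there are no others. In both cases the inequalities follow from lemma \ref{lemblock} and from $a\geq b_2(B)+2$.
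\cqfd

\section{\label{sec4}Proofs of the main results}

{\bf Proof of theorem \ref{thall}.} If $\dim R(X)=n-1$, then $X$ is of conic type by theorem \ref{thkahler}. So is $Y$, by corollary \ref{corbir}, and theorem \ref{thkahler} gives $\dim R(Y)=n-1$.

Let now $X$ be rationally connected. Theorem \ref{thhlr}, and the first assertion with $X$ and $Y$ exchanged, show that $\dim R(Y)\leq n-2$. Blow-ups do not change $b_1$, so $b_1(Y)=b_1(X)=0$. A non-uniruled curve has positive genus, so $R(Y)$ is not a curve.
\cqfd

{\bf Proof of theorem \ref{thmain}.} The condition $\dim R=3$ is preserved by theorem \ref{thhlr}, and the condition $\dim R=2$ by theorem \ref{thall}. When $\dim R\leq1$, the quotient is a point exactly when $b_1=0$. This proves part \ref{main1}.

For part \ref{main2}, let $B$, $B'$ be the minimal models of $R(X)$, $R(Y)$. By theorem \ref{thdec}, the factors of dimension $\geq3$ of $X$ and $Y$ have the same types $(m,\kappa)$. Taking the least value of $m$ and the least value of $\kappa$, we get from theorem \ref{thfactors}
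$$b_2(B)=b_2(B'),\qquad\kappa(B)=\kappa(B').$$
We also have $b_1(B)=b_1(X)=b_1(Y)=b_1(B')$. The Chern classes of a symplectic blow-up are given by the same formula as in the algebraic case \cite{gp}, so $c_1c_2$ is a symplectic birational invariant of $6$-manifolds. As $\chi(\cO_B)=\chi(\cO_X)=c_1c_2(X)/24$, we get $\chi(\cO_B)=\chi(\cO_{B'})$.

The numbers $b_1$, $b_2$ and $\chi(\cO)$ determine the Hodge numbers of a projective surface, and they determine $K^2$ by Noether's formula. Finally, a minimal surface of general type has $P_1=h^{2,0}$ and $P_m=\chi(\cO)+\frac{m(m-1)}2K^2$ for $m\geq2$.
\cqfd

\begin{thebibliography}{99}

\bibitem{akmw} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk. Torification and factorization of birational maps. {\em J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem{cai} J. Cai. The quartic threefold is symplectically irrational. arXiv:2605.29143.

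\bibitem{campana} F. Campana. Connexit\'e rationnelle des vari\'et\'es de Fano. {\em Ann. Sci. \'Ecole Norm. Sup.}, 25:539--545, 1992.

\bibitem{ckpz} L. F. Cavenaghi, L. Katzarkov, D. Pomerleano and Z. Zhang. An atomic approach to Shokurov's conic-bundle conjecture. arXiv:2610.41174.

\bibitem{ci} D. Chan and C. Ingalls. The minimal model program for orders over surfaces. {\em Invent. Math.}, 161:427--452, 2005.

\bibitem{gp} H. Geiges and F. Pasquotto. A formula for the Chern classes of symplectic blow-ups. {\em J. London Math. Soc.}, 76:313--330, 2007.

\bibitem{ghs} T. Graber, J. Harris and J. Starr. Families of rationally connected varieties. {\em J. Amer. Math. Soc.}, 16:57--67, 2003.

\bibitem{gs} V. Guillemin and S. Sternberg. Birational equivalence in the symplectic category. {\em Invent. Math.}, 97:485--522, 1989.

\bibitem{hlr} J. Hu, T.-J. Li and Y. Ruan. Birational cobordism invariance of uniruled symplectic manifolds. {\em Invent. Math.}, 172:231--275, 2008.

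\bibitem{ip} E.-N. Ionel and T. Parker. The symplectic sum formula for Gromov-Witten invariants. {\em Ann. of Math.}, 159:935--1025, 2004.

\bibitem{iritani} H. Iritani. Quantum cohomology of blowups. arXiv:2307.13555.

\bibitem{ik} H. Iritani and Y. Koto. Quantum cohomology of projective bundles. arXiv:2307.03696.

\bibitem{kkpy} L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu. Birational invariants from Hodge structures and quantum multiplication. arXiv:2508.05105.

\bibitem{kollar} J. Koll\'ar. Low degree polynomial equations: arithmetic, geometry and topology. In {\em European Congress of Mathematics, Vol. I}, Progr. Math. 168, pages 255--288. Birkh\"auser, 1998.

\bibitem{kmm} J. Koll\'ar, Y. Miyaoka and S. Mori. Rationally connected varieties. {\em J. Algebraic Geom.}, 1:429--448, 1992.

\bibitem{lr} A.-M. Li and Y. Ruan. Symplectic surgery and Gromov-Witten invariants of Calabi-Yau $3$-folds. {\em Invent. Math.}, 145:151--218, 2001.

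\bibitem{survey} T.-J. Li and Y. Ruan. Symplectic birational geometry. arXiv:0906.3265.

\bibitem{prokhorov} Yu. Prokhorov. The rationality problem for conic bundles. {\em Russian Math. Surveys}, 73:375--456, 2018.

\bibitem{ruan} Y. Ruan. Virtual neighborhoods and pseudo-holomorphic curves. {\em Turkish J. Math.}, 23:161--231, 1999.

\bibitem{sarkisov} V. G. Sarkisov. On conic bundle structures. {\em Math. USSR Izv.}, 20:355--390, 1983.

\bibitem{tian} Z. Tian. Symplectic geometry of rationally connected threefolds. {\em Duke Math. J.}, 161:803--843, 2012.

\bibitem{tian4} Z. Tian. Symplectic geometry and rationally connected $4$-folds. arXiv:1208.4343.

\bibitem{varouchas} J. Varouchas. K\"ahler spaces and proper open morphisms. {\em Math. Ann.}, 283:13--52, 1989.

\bibitem{voisin} C. Voisin. Rationally connected $3$-folds and symplectic geometry. {\em Ast\'erisque}, 322:1--21, 2008.

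\bibitem{wu} J. Wu. Point descendants and symplectic deformations. arXiv:2612.42605.

\bibitem{wz} J. Wu and C. Zhou. Two-point Gromov-Witten nonvanishing on rationally connected threefolds. arXiv:2612.19970.

\end{thebibliography}
\end{document}
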